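\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{mdp}{Mass Distribution Principle}
\newtheorem*{dirichlet}{Dirichlet's Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\mat}{Mat}
\DeclareMathOperator{\diam}{diam}

\title[Shrinking targets for $\Z^m$ actions on tori]
{A short proof of a theorem on shrinking targets for $\Z^m$ actions on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

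\begin{abstract}
For a real $n\times m$ matrix $A$, let $\Bad_A$ be the set of points of the
$n$-torus whose distance from $A\bq$ is bounded below by a positive multiple
of $|\bq|^{-m/n}$ as $\bq$ runs over the non-zero integer vectors. Bugeaud,
Harrap, Kristensen and Velani proved that $\Bad_A$ has full Hausdorff
dimension in every sufficiently regular fractal. We derive their theorem
directly from Dirichlet's theorem and the mass distribution principle. The
proof treats all matrices alike and uses no best approximations, Cantor set
constructions or games.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rotate the circle $\R/\Z$ repeatedly through an irrational angle $\theta$,
and place around a point $x$ a target of radius $c/q$ at time $q$. The orbit
of the origin hits the target when
\[
  \norm{q\theta-x}<\frac{c}{q}\,,
\]
where $\norm{\,\cdot\,}$ is the distance to $\Z$. Kim \cite{Kim} showed that
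for almost every $x$ this happens infinitely often, however small $c>0$ may
be. The points $x$ with a target that is never hit therefore form a null
set, and one may ask for its Hausdorff dimension.

The same question arises for the action of $\Z^m$ on the $n$-torus by the
translations $A\bq$, where $A\in\mat_{n\times m}(\R)$. Write $|\cdot|$ for
the Euclidean norm and $\norm{\,\cdot\,}$ for the Euclidean distance to the
nearest integer vector, and put
\[
  \Bad_A:=\Big\{\bx\in[0,1)^n:\
  \inf_{\bq\in\Z^m\setminus\{\mathbf 0\}}|\bq|^{m/n}\norm{A\bq-\bx}>0\Big\}.
\]
Any other choice of norms gives the same set. That $\Bad_A$ is never empty
goes back to Khintchine and Jarn\'{\i}k; see
\cite[Chapter V, Theorem X]{Cas}. Its dimension was found by Bugeaud, Harrap,
Kristensen \& Velani \cite{BHKV}.

\begin{thm}\label{thm:cube}
Every $A\in\mat_{n\times m}(\R)$ satisfies $\dim\Bad_A=n$.
\end{thm}

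Their main theorem, recalled in \S\ref{sec:setup}, is a version of this
statement inside a fractal. To prove it they set aside the matrices with a
rational dependence and take the sequence of best approximations for $A^T$.
They extract a suitable lacunary subsequence by a lemma of Bugeaud \& Laurent
\cite{BL}, and then apply the Cantor set framework of Kristensen, Thorn \&
Velani \cite{KTV}.

Later proofs pass through the stronger assertion that $\Bad_A$ is winning
for Schmidt's game. This is due to Tseng \cite{Ts} for the circle and to
Moshchevitin \cite{Mo} in general. On fractals it was obtained by Einsiedler
\& Tseng \cite{ET} and by Broderick, Fishman \& Kleinbock \cite{BFK}, and
for the hyperplane game by Broderick, Fishman \& Simmons \cite{BFS}; see
Moshchevitin \& Neckrasov \cite{MN} for recent extensions. The arguments of
\cite{Mo,BFK,BFS} keep the reduction to a specially constructed lacunary
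sequence, while that of \cite{ET} follows rational hyperplanes along a flow
on the space of lattices. Each needs a winning strategy and then a theorem on
the dimension of winning sets.

The purpose of this note is to prove the main theorem of \cite{BHKV} without
any of this apparatus. The only Diophantine result that we quote is
Dirichlet's theorem.

\section{The setup and main result}\label{sec:setup}

Let $\mu$ be a finite Borel measure supported on a non-empty compact set
$K\subset\R^n$. We write $B(\bz,r)$ for a closed Euclidean ball and
$\mathcal L^{(\epsilon)}$ for the open $\epsilon$-neighbourhood of an affine
hyperplane $\mathcal L$. Given $\delta,\alpha>0$, we call $\mu$
\emph{$\delta$-Ahlfors regular} and \emph{absolutely $\alpha$-decaying} if,
respectively,
\begin{gather}
  a\,r^\delta\le\mu(B(\bz,r))\le b\,r^\delta, \label{eq:reg}\\
  \mu\big(B(\bz,r)\cap\mathcal L^{(\epsilon)}\big)
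  \le C\,(\epsilon/r)^\alpha\,\mu(B(\bz,r)) \label{eq:decay}
\end{gather}
for all $\bz\in K$, $0<r<r_0$, $\epsilon>0$ and all $\mathcal L$. Here
$0<a\le1\le b$ and $C,r_0>0$ are constants. For this pair of conditions a
change of norm affects only the constants. By \eqref{eq:reg}, a maximal
$r$-separated subset of $K$ has $O(r^{-\delta})$ points, so
$\dim K\le\delta$.

\begin{thm}\label{thm:main}
Suppose that the compact set $K\subseteq[0,1]^n$ supports a measure $\mu$
satisfying \eqref{eq:reg} and \eqref{eq:decay}. Then
\[
  \dim(\Bad_A\cap K)=\delta\qquad\text{for every }A\in\mat_{n\times m}(\R).
\]
\end{thm}

This is \cite[Theorem 2]{BHKV} without the further hypothesis $\delta>n-1$
made there, which is known from \cite{BFK,ET} to be unnecessary.
Theorem~\ref{thm:cube} is the case of Lebesgue measure on the unit cube.

We deduce Theorem~\ref{thm:main} from an auxiliary statement in which $A$
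does not appear. For an integer $R\ge5$, partition
$\Z^n\setminus\{\mathbf0\}$ into the \emph{shells}
\[
  S_k:=\{\by\in\Z^n:\ R^{k-1}\le4|\by|<R^k\}\qquad(k=1,2,\dots).
\]
Each $S_k$ is finite and contains $(R^{k-1},0,\dots,0)^T$.

\begin{thm}\label{thm:aux}
Let $K$ and $\mu$ be as in Theorem~\ref{thm:main}, and let $R$ be large
enough in terms of $\mu$. Then, for any choice of vectors $\by_k\in S_k$,
the set
\[
  E:=\Big\{\bx\in K\cap(0,1)^n:\ \norm{\by_k\cdot\bx}\ge\frac1{4R^2}
  \ \text{ for all }k\ge1\Big\}
\]
has Hausdorff dimension at least
\[
  s:=\delta-\frac{\log(2b/a)}{\log R}\,.
\]
\end{thm}

Two devices make the proof short. First, we take for $\by_k$ a vector that
minimises $\norm{A^T\by}$ on $S_k$. There is then one vector at each scale
by definition, and nothing has to be extracted. Secondly, we reach points of
$E$ by a random walk on $K$. The balls in which the walk moves may overlap
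freely, and nothing has to be packed or counted.

The remaining ideas are borrowed. Passing from $\norm{A\bq-\bx}$ to
$\norm{\by\cdot\bx}$ is classical transference \cite[Chapter V]{Cas}, and it
is also the plan of \cite{BHKV}, whose Theorem~3 on lacunary sequences plays
the part of our Theorem~\ref{thm:aux}. The use of \eqref{eq:decay} to avoid
one hyperplane at each scale comes from \cite{KW,KTV}. The closest precedent
we know for the first device is in \cite{ET}, where among the hyperplanes
whose covolume becomes small at a given step one selects that which stays
small longest. The second is a variant of the dimension estimates of McMullen
\cite{Mc} and Urba\'nski \cite{Ur} for nested families of disjoint sets.

\section{Preliminaries for Theorem \ref{thm:aux}}\label{sec:prelim-aux}

We use the following standard way of bounding dimension from below.

\begin{mdp}
Let $\nu$ be a probability measure on a Borel set $E\subset\R^n$, and let
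$\kappa,s>0$. If $\nu(B(\bz,r))\le\kappa r^s$ for all $\bz\in E$ and all
positive $r$ below a fixed threshold, then $\dim E\ge s$.
\end{mdp}

Indeed, a set $U$ meeting $E$ lies in a ball of radius $\diam U$ centred in
$E$. Hence $\sum_i(\diam U_i)^s\ge1/\kappa$ for every sufficiently fine
countable cover $\{U_i\}$ of $E$.

The walk also needs a starting point. Letting $\epsilon\to0$ in
\eqref{eq:decay} shows that hyperplanes are $\mu$-null. The boundary of the
unit cube is therefore $\mu$-null, and we may fix a point
$\bx_0\in K\cap(0,1)^n$.

\section{Proof of Theorem \ref{thm:aux}}\label{sec:proof-aux}

Take $R\ge5$ so large that
\[
  s>0,\qquad 2/R<r_0,\qquad B(\bx_0,2/R)\subset(0,1)^n,\qquad
  C(3/R)^\alpha\le1/2 .
\]
For $k\ge1$ and $\bz\in K$, put $H_k:=\{\bx\in\R^n:\by_k\cdot\bx\in\Z\}$ and
\[
  G_k(\bz):=\big\{\bw\in K\cap B(\bz,R^{-k}):\ d(\bw,H_k)\ge3R^{-k-1}\big\},
\]
where $d$ is Euclidean distance. The set $H_k$ consists of parallel
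hyperplanes with spacing $1/|\by_k|>4R^{-k}$. At most one of them passes
within $2R^{-k}$ of $\bz$, so at most one passes within $3R^{-k-1}$ of
$B(\bz,R^{-k})$. By \eqref{eq:decay} and \eqref{eq:reg},
\begin{equation}\label{eq:half}
  \mu(G_k(\bz))\ \ge\ \tfrac12\,\mu(B(\bz,R^{-k}))\ \ge\
  \tfrac a2\,R^{-k\delta}.
\end{equation}

\smallskip
\noindent\emph{The walk.} Starting from $\bx_0$, choose $\bx_k$ at random in
$G_k(\bx_{k-1})$ according to the normalised restriction of $\mu$. The
condition $\bw\in G_k(\bz)$ is closed in $(\bz,\bw)$, so the rule is
measurable and defines a Markov chain on $K$. Its $k$th step has length at
most $R^{-k}$. Hence it converges to a random point $\bx_\infty\in K$, and
\begin{equation}\label{eq:tail}
  |\bx_\infty-\bx_k|\le2R^{-k-1}\qquad(k\ge0).
\end{equation}
For $k=0$ this gives $\bx_\infty\in(0,1)^n$. For $k\ge1$ it gives
$d(\bx_\infty,H_k)\ge R^{-k-1}$, whence
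\[
  \norm{\by_k\cdot\bx_\infty}=|\by_k|\,d(\bx_\infty,H_k)
  \ge\frac{R^{k-1}}4\,R^{-k-1}=\frac1{4R^2}\,.
\]
Thus the law $\nu$ of $\bx_\infty$ is a probability measure on $E$.

\smallskip
\noindent\emph{The density of the walk.} We claim that for $k\ge1$ the law
of $\bx_k$ has a density $f_k$ with respect to $\mu$ satisfying
\begin{equation}\label{eq:density}
  f_k\le R^\delta\,(2b/a)^k .
\end{equation}
By \eqref{eq:half}, the transition density from $\bz$ to $\bw$ at the $k$th
step is at most $(2/a)R^{k\delta}$, and it vanishes unless
$|\bz-\bw|\le R^{-k}$. Since $b\ge1$, this settles the case $k=1$. For
$k\ge2$ and $\bw\in K$ it gives, with \eqref{eq:reg},
\[
  f_k(\bw)\ \le\ \frac2a\,R^{k\delta}\int_{B(\bw,R^{-k})}f_{k-1}\,d\mu
  \ \le\ \frac{2b}a\,\sup_K f_{k-1},
\]
and \eqref{eq:density} follows by induction.

\smallskip
\noindent\emph{The dimension.} Let $\bz\in K$ and $0<r\le1/R$, and choose
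$k\ge1$ with $R^{-k-1}<r\le R^{-k}$. If $\bx_\infty\in B(\bz,r)$, then
$\bx_k\in B(\bz,2R^{-k})$ by \eqref{eq:tail}. So \eqref{eq:density} and
\eqref{eq:reg} yield
\[
  \nu(B(\bz,r))\ \le\ R^\delta(2b/a)^k\cdot b\,(2R^{-k})^\delta
  \ =\ b\,(2R)^\delta R^{-ks}\ \le\ b\,(2R)^\delta R^s\,r^s .
\]
The Mass Distribution Principle now gives $\dim E\ge s$. \qed

\section{Preliminaries for Theorem \ref{thm:main}}\label{sec:prelim-main}

Put $D:=\sqrt n\,m^{m/(2n)}$.

\begin{dirichlet}
For every $A\in\mat_{n\times m}(\R)$ and $0<\eta<1$ there is a non-zero
$\by\in\Z^n$ with
\[
  \norm{A^T\by}\le\eta\qquad\text{and}\qquad|\by|\le D\,\eta^{-m/n}.
\]
\end{dirichlet}

In its usual form \cite[Chapter I]{Cas}, the theorem provides for each real
$Y>1$ a non-zero $\by\in\Z^n\cap[-Y,Y]^n$ such that every coordinate of
$A^T\by$ is within $Y^{-n/m}$ of an integer. The version above is the case
$Y=(\sqrt m/\eta)^{m/n}$.

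We also need the transference inequality
\begin{equation}\label{eq:transfer}
  \norm{\by\cdot\bx}\ \le\ |\bq|\norm{A^T\by}+|\by|\norm{A\bq-\bx}
  \qquad(\bx\in\R^n,\ \by\in\Z^n,\ \bq\in\Z^m).
\end{equation}
To see it, write $\by\cdot\bx=\bq\cdot A^T\by-\by\cdot(A\bq-\bx)$ and note
that, by the Cauchy--Schwarz inequality,
$\norm{\mathbf u\cdot\mathbf v}\le|\mathbf u|\norm{\mathbf v}$ whenever
$\mathbf u$ is an integer vector.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

Let $R$ be a large integer. For each $k\ge1$, let $\by_k$ be any vector that
minimises $\norm{A^T\by}$ over $\by\in S_k$; the minimum is allowed to be
zero. Let $E$ be the corresponding set in Theorem~\ref{thm:aux}. We show
that $E\subseteq\Bad_A$.

Put $c:=1/(8R^2)$, and let $\bx\in E$ and
$\bq\in\Z^m\setminus\{\mathbf0\}$. Dirichlet's Theorem with $\eta=c/|\bq|$
supplies a non-zero integer vector $\by$, which lies in some shell $S_k$.
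The minimiser in that shell satisfies
\[
  \norm{A^T\by_k}\le\norm{A^T\by}\le\frac c{|\bq|}
  \qquad\text{and}\qquad
  |\by_k|\le R\,|\by|\le RD\Big(\frac{|\bq|}c\Big)^{m/n}.
\]
By the definition of $E$ and \eqref{eq:transfer},
\[
  2c\ \le\ \norm{\by_k\cdot\bx}\ \le\
  c+RD\Big(\frac{|\bq|}c\Big)^{m/n}\norm{A\bq-\bx},
\]
that is,
\begin{equation}\label{eq:final}
  |\bq|^{m/n}\norm{A\bq-\bx}\ \ge\ \frac{c^{\,1+m/n}}{RD}\,.
\end{equation}
The right hand side does not depend on $\bq$, so $\bx\in\Bad_A$.
Theorem~\ref{thm:aux} therefore gives
\[
  \delta-\frac{\log(2b/a)}{\log R}\ \le\ \dim E\ \le\ \dim(\Bad_A\cap K)
  \ \le\ \dim K\ \le\ \delta ,
\]
and it remains only to let $R\to\infty$. \qed

\begin{rem}
The argument is uniform in the matrix: the threshold for $R$, the lower
bound for $\dim E$ and the constant in \eqref{eq:final} are all independent
of $A$.
\end{rem}

\end{document}
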